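\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\q}{\mathfrak{h}}
\newcommand{\A}{\mathsf{a}}
\newcommand{\Ca}{\mathsf{c}_1}
\newcommand{\Cb}{\mathsf{c}_2}
\newcommand{\vv}[1]{\mathbf{#1}}

\title[A short proof of the free Askey--Wilson representation]
{A short proof of the free Askey--Wilson representation for geometric last passage percolation on a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryc, Szpojankowski, and Weso{\l}owski \cite{BSW} expressed the multipoint generating function of stationary geometric last passage percolation on a strip as a composition of free Askey--Wilson functionals. We give a short, self-contained proof of their theorem. In a suitable basis of polynomials, the transition functionals leave coefficients unchanged, while each factor in the formula performs one step of Lindley's recursion for the maximum in the stationary weights. The argument uses one residue and two telescoping sums. It treats all boundary parameters at once, and it does not require the arguments of the generating function to be ordered.
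\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

For several integrable models with two open boundaries, the generating function of the stationary measure can be written in terms of Askey--Wilson measures. For the asymmetric simple exclusion process (ASEP), this was done in \cite{USW,BW17,WWY}, starting from the matrix solution in \cite{DEHP}. For geometric last passage percolation (LPP) on a strip, Barraquand \cite{Bar} found an integral formula, and Bryc, Szpojankowski, and Weso{\l}owski \cite{BSW} gave it an explicit form valid for all boundary parameters. The purpose of this note is to simplify the proof of the latter result.

\subsection{Geometric last passage percolation on a strip}

Fix $N\ge1$, a bulk parameter $\A\in(0,1)$, and boundary parameters $\Ca,\Cb>0$. The model lives on the lattice points $(j,n)$ with $0\le n\le j\le n+N$. These carry independent geometric weights, with parameter $\A\Ca$ on the left edge, $\A\Cb$ on the right edge, and $\A^2$ in between. The increments of the last passage times along row $n$ form a Markov chain in $n$.

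Barraquand, Corwin, and Yang \cite[Theorem 1.3]{BCY} identified the stationary law of this chain for $\A\Ca,\A\Cb<1$. Given $\vv m,\vv n\in\ZZ_{\ge0}^N$, write $\vv L_1(j)=m_1+\dots+m_j$ and $\vv L_2(j)=n_1+\dots+n_j$, with $\vv L_1(0)=\vv L_2(0)=0$. The stationary law is the distribution of $\vv L_1$ under the probability measure proportional to
\[
\mathbb{Q}_N(\vv m,\vv n)=\A^{\vv L_1(N)+\vv L_2(N)}\,\Cb^{\vv L_1(N)-\vv L_2(N)}\,
(\Ca\Cb)^{\max_{1\le j\le N}(\vv L_2(j)-\vv L_1(j-1))}.
\]
We work only with these weights and with their generating function
\begin{equation}\label{G}
\mathcal{G}_N(\vv t)=\sum_{\vv m,\vv n\in\ZZ_{\ge0}^N}\mathbb{Q}_N(\vv m,\vv n)\prod_{j=1}^N t_j^{2m_j},
\qquad \vv t=(t_1,\dots,t_N).
\end{equation}

To state the theorem, put
\[
\q_v(y)=1+v^2-vy,\qquad D_\rho=\{u+1/u:\ \rho<|u|\le1\},\quad 0<\rho<1 .
\]
The set $D_\rho$ is the open region inside an ellipse with foci $\pm2$.

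\begin{definition}[{\cite[Section 2.3]{BSW}}]\label{Def:L}
Let $b_1,b_2,b_3\in\CC$ and $R=\max\{1,|b_1|,|b_2|,|b_3|\}$. If $f$ is analytic on $D_{\rho'}$ for some $\rho'<1/R$, the \emph{free Askey--Wilson functional} of $f$ is
\begin{equation}\label{L}
\LL^{(b_1,b_2,b_3)}[f]=\frac1{2\pi\mathrm{i}}\oint_{|w|=\rho}
f\left(w+\tfrac1w\right)\frac{(1-w^2)(1-b_1b_2b_3w)}{(1-b_1w)(1-b_2w)(1-b_3w)}\,\frac{\mathrm{d}w}{w}.
\end{equation}
The circle is oriented counterclockwise, and $\rho\in(\rho',1/R)$. By Cauchy's theorem, the choice of $\rho$ does not matter.
\end{definition}

For $s,t>0$ and $x=u+1/u$ with $0<|u|\le1$, let
\begin{equation}\label{piP}
\pi^t=\LL^{(\Cb t,\ \Ca/t,\ 0)},\qquad P_x^{s,t}=\LL^{(\Cb t,\ su/t,\ s/(tu))}.
\end{equation}
Since \eqref{L} is symmetric in its parameters, $P_x^{s,t}$ depends on $u$ only through $x$. The composition of these functionals is defined by
\[
\pi^{t_1,\dots,t_N}\Big[\bigotimes_{j=1}^Nf_j\Big]=\pi^{t_1}[g_1],
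\]
where
\begin{equation}\label{g}
g_N=f_N,\qquad g_k(x)=f_k(x)\,P_x^{t_k,t_{k+1}}[g_{k+1}],\quad x\in D_{\A t_k},\ 1\le k<N.
\end{equation}

\begin{theorem}\label{Thm}
Let $0<\A<1$ and $\Ca,\Cb>0$, with $\A\Ca<1$. Suppose that $t_1,\dots,t_N>0$ satisfy $\A t_j<1$ and $\A\Cb t_j^2<1$ for every $j$. Then for $f_j=1/\q_{\A t_j}$, each function $g_k$ in \eqref{g} is well defined and analytic on $D_{\A t_k}$, the series \eqref{G} converges, and
\begin{equation}\label{main}
\mathcal{G}_N(\vv t)=\pi^{t_1,\dots,t_N}\Big[\bigotimes_{j=1}^N\frac1{\q_{\A t_j}}\Big].
\end{equation}
\end{theorem}

For $t_1\le\dots\le t_N$, this is the main result of \cite{BSW}, stated there as Theorem~1.4. The proof below makes no use of the ordering, so we have left it out of the hypotheses.

When $\Ca,\Cb<1$ and $\Ca<t_1\le\dots\le t_N<\min\{1/\A,1/\Cb\}$, formula \eqref{main} goes back to Barraquand \cite[Theorem 1.10]{Bar}, who worked with two-layer Schur processes and described the other cases by analytic continuation. Further developments of his formulas appear in \cite{BW26,Ou}. To our knowledge, the only earlier proof of \eqref{main} for all boundary parameters is the one in \cite{BSW}. It shows that the two sides obey the same recurrence in $N$. That recurrence couples the given value of $\Cb$ to the value $\Cb=\A$, at which its coefficients are singular. It is derived once by explicit summation, and once from reduction formulas for the functionals, which rest on polynomial approximation. Separate arguments then give convergence of \eqref{G}, analyticity of the functions $g_k$, and continuity at $\Cb=\A$, the last through an $N$-fold contour integral.

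Our proof instead computes the functions $g_k$. Write $r^+=\max\{r,0\}$. We use polynomials $p_r(y;t)$, $r\ge0$, with the following three properties:
\begin{gather*}
\pi^t[p_r(\cdot\,;t)]=(\Ca\Cb)^r,\qquad P_x^{s,t}[p_r(\cdot\,;t)]=p_r(x;s),\\
\frac{p_r(y;t)}{\q_{\A t}(y)}=\sum_{m,n\ge0}(\A\Cb t^2)^m\Big(\frac{\A}{\Cb}\Big)^n\,p_{n+(r-m)^+}(y;t).
\end{gather*}
Applied $N$ times starting from $r=0$, the map $r\mapsto n+(r-m)^+$ produces the maximum in $\mathbb{Q}_N$. So the right-hand side of \eqref{main} expands, term for term, into the series \eqref{G}. No case distinctions or limits in the parameters arise, and a single geometric bound gives both convergence and analyticity.

The general plan of alternating a three-term recurrence with a martingale property is taken from the treatment of ASEP by Bryc and Weso{\l}owski \cite{BW17}; see also \cite{USW,WWY}. Martingale polynomials for Askey--Wilson processes come from \cite{BW10}, and the recursion for the maximum is Lindley's \cite{Lin}. A matrix product form of the stationary measure, for $\Ca\Cb<1$, appears in \cite{BCY}. What we add is the third identity above, which connects the functionals directly to the weights. It holds for polynomials that do not involve $\Ca$, and which are therefore not the orthogonal polynomials of $\pi^t$ that the ASEP argument would suggest. None of the results just mentioned is assumed in the proof.

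Section \ref{Sec:AW} establishes the three properties, and Section \ref{Sec:Proof} deduces Theorem \ref{Thm} from them.

\section{Free Askey--Wilson functionals}\label{Sec:AW}

From now on, $\A,\Ca,\Cb$ are as in Theorem \ref{Thm}. We call $t>0$ \emph{admissible} if $\A t<1$ and $\A\Cb t^2<1$. The factorization
\begin{equation}\label{fac}
\q_v(u+1/u)=(1-vu)(1-v/u)
\end{equation}
shows that $\q_v$ has no zeros in $D_\rho$ when $|v|\le\rho$.

\subsection{Domain of the functionals}

\begin{lemma}\label{L:dom}
Let $s,t$ be admissible and $x\in D_{\A s}$. Then $\pi^t$ and $P_x^{s,t}$ are defined on all functions analytic on $D_{\A t}$. They can be applied term by term to any series of such functions that converges uniformly on compact subsets of $D_{\A t}$.
\end{lemma}

\begin{proof}
Write $x=u+1/u$ with $\A s<|u|\le1$. Each of the numbers $1$, $\Cb t$, $\Ca/t$, $s|u|/t$, $s/(t|u|)$ is smaller than $1/(\A t)$, so Definition \ref{Def:L} applies with $\rho'=\A t$. The integral \eqref{L} involves only the values of $f$ on the image of the circle $|w|=\rho$, which is a compact subset of $D_{\A t}$.
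\end{proof}

\subsection{Martingale polynomials}

Define polynomials $p_r(y;t)$ in the variable $y$ by the expansion at $z=0$ of
\begin{equation}\label{M}
M_z(y;t)=\frac{1-\Cb^2t^2z}{\q_{\Cb tz}(y)}=\sum_{r=0}^\infty p_r(y;t)\,z^r .
\end{equation}
(Up to the factor $(\Cb t)^r$, these are the free Askey--Wilson polynomials of \cite[Section 2.1]{BSW} with the single nonzero parameter $\Cb t$.) Multiplying \eqref{M} by $\q_{\Cb tz}(y)=1-\Cb tyz+\Cb^2t^2z^2$ and comparing coefficients, we get $p_0=1$ and
\begin{equation}\label{rec}
\Cb t\,y\,p_r(y;t)=p_{r+1}(y;t)+\Cb^2t^2\,p_{(r-1)^+}(y;t),\qquad r\ge0.
\end{equation}

\begin{lemma}\label{L:bound}
Let $t$ be admissible and let $K\subset D_{\A t}$ be compact. For every $\alpha>\A$ close enough to $\A$, there is a constant $C$ such that
\begin{equation}\label{bound}
|p_r(y;t)|\le C\,(\Cb/\alpha)^r,\qquad y\in K,\ r\ge0.
\end{equation}
\end{lemma}

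\begin{proof}
For $\alpha$ close to $\A$, we have $\alpha t<1$ and $K\subset D_{\alpha t}$. By \eqref{fac}, the denominator in \eqref{M} does not vanish on the compact set $\{y\in K,\ |z|\le\alpha/\Cb\}$. Thus $M_z(y;t)$ is bounded there and analytic in $z$, and \eqref{bound} is Cauchy's estimate.
\end{proof}

\begin{lemma}\label{L:mart}
If $s,t$ are admissible, $x\in D_{\A s}$, and $r\ge0$, then
\begin{equation}\label{mart}
\pi^t[p_r(\cdot\,;t)]=(\Ca\Cb)^r,\qquad P_x^{s,t}[p_r(\cdot\,;t)]=p_r(x;s).
\end{equation}
\end{lemma}

\begin{proof}
Let $\LL^{(b_1,b_2,b_3)}$ be either of the functionals \eqref{piP}, so that $b_1=\Cb t$. Take $|z|\le\A/\Cb$ and put $v=\Cb tz$. Then $|v|\le\A t<\rho$, and by \eqref{fac},
\[
M_z\left(w+\tfrac1w;t\right)=\frac{(1-b_1v)\,w}{(1-vw)(w-v)}.
\]
For $f=M_z(\cdot\,;t)$, the integrand in \eqref{L} is therefore analytic in the disk $|w|\le\rho$, apart from a simple pole at $w=v$. Taking the residue, as in \cite[Section 2.3]{BSW}, gives
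\[
\LL^{(b_1,b_2,b_3)}[M_z(\cdot\,;t)]=\frac{1-b_1b_2b_3v}{(1-b_2v)(1-b_3v)}.
\]
For the two choices of $(b_2,b_3)$ in \eqref{piP}, this reads
\[
\pi^t[M_z(\cdot\,;t)]=\frac1{1-\Ca\Cb z},\qquad
P_x^{s,t}[M_z(\cdot\,;t)]=\frac{1-\Cb^2s^2z}{(1-\Cb szu)(1-\Cb sz/u)}=M_z(x;s).
\]
By \eqref{bound}, the series \eqref{M} converges uniformly on compact subsets of $D_{\A t}$. Apply the functionals term by term, using Lemma \ref{L:dom}, and compare the coefficients of $z^r$.
\end{proof}

\subsection{The division formula}

\begin{lemma}\label{L:div}
Let $t$ be admissible, $A=\A\Cb t^2$, and $B=\A/\Cb$. For $y\in D_{\A t}$ and $r\ge0$,
\begin{equation}\label{div}
\q_{\A t}(y)\sum_{m,n\ge0}A^mB^n\,p_{n+(r-m)^+}(y;t)=p_r(y;t).
\end{equation}
\end{lemma}

\begin{proof}
Abbreviate $p_k=p_k(y;t)$ and put $\delta_k=p_k-Ap_{(k-1)^+}$. By \eqref{bound}, for each fixed $k$, the sequences $B^np_{k+n}$ and $B^n\delta_{k+n}$ decay geometrically in $n$. As $A<1$, the series in \eqref{div} converges absolutely.

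Since $\q_{\A t}(y)=1+AB-B\Cb ty$, recurrence \eqref{rec} gives
\begin{equation}\label{WH}
\q_{\A t}(y)\,p_k=(1+AB)p_k-Bp_{k+1}-Ap_{(k-1)^+}=\delta_k-B\delta_{k+1}.
\end{equation}
Hence the sum over $n$ telescopes:
\[
\q_{\A t}(y)\sum_{n\ge0}B^np_{k+n}=\delta_k .
\]
With $k=(r-m)^+$, the sum over $m$ telescopes too:
\[
\sum_{m\ge0}A^m\delta_{(r-m)^+}=\sum_{m\ge0}\left(A^mp_{(r-m)^+}-A^{m+1}p_{(r-m-1)^+}\right)=p_r.\qedhere
\]
\end{proof}

\begin{remark}
Let $\vv S p_k=p_{k+1}$ and $\vv D p_k=p_{(k-1)^+}$. Identity \eqref{WH} says that multiplication by $\q_{\A t}$ has the Wiener--Hopf factorization $(\vv I-A\vv D)(\vv I-B\vv S)$. The two layers of the stationary measure come from the geometric series that invert the two factors.
\end{remark}

\section{Proof of Theorem \ref{Thm}}\label{Sec:Proof}

Put $A_j=\A\Cb t_j^2$ and $B=\A/\Cb$. For $1\le k\le N$, define
\[
W_k=\prod_{j=k}^NA_j^{m_j}B^{n_j},\qquad
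R_k=\max_{k\le j\le N}\Big(\sum_{i=k}^jn_i-\sum_{i=k}^{j-1}m_i\Big),
\]
and let $W_{N+1}=1$, $R_{N+1}=0$. The general term of \eqref{G} is $W_1(\Ca\Cb)^{R_1}$. Separating $j=k$ from $j>k$ in the maximum gives Lindley's recursion
\begin{equation}\label{Lindley}
R_k=n_k+(R_{k+1}-m_k)^+ .
\end{equation}
We will show that the functions in \eqref{g} are
\begin{equation}\label{F}
F_k(y)=\sum_{m_k,n_k,\dots,m_N,n_N\ge0}W_k\;p_{R_k}(y;t_k),\qquad y\in D_{\A t_k}.
\end{equation}

We first check convergence. Let $\alpha>\A$ be such that $\alpha t_j<1$ for all $j$. Since
\[
\sum_{j=k}^N(n_j-m_j)\le R_k\le\sum_{j=k}^Nn_j,
\]
we have
\[
W_k\,(\Cb/\alpha)^{R_k}\le\prod_{j=k}^N\left(\A t_j^2\max\{\Cb,\alpha\}\right)^{m_j}(\A/\alpha)^{n_j}.
\]
All the ratios on the right are less than $1$. By Lemma \ref{L:bound}, the series \eqref{F} converges absolutely and uniformly on compact subsets of $D_{\A t_k}$. In particular, $F_k$ is analytic there.

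Now let $x\in D_{\A t_k}$ and sum \eqref{F} over $m_k,n_k$ first. By \eqref{Lindley} and Lemma \ref{L:div} with $r=R_{k+1}$,
\begin{equation}\label{step}
\q_{\A t_k}(x)\,F_k(x)=\sum_{m_{k+1},n_{k+1},\dots,m_N,n_N\ge0}W_{k+1}\;p_{R_{k+1}}(x;t_k).
\end{equation}
For $k=N$, the right-hand side is the single term $p_0=1$. For $k<N$, it is $P_x^{t_k,t_{k+1}}[F_{k+1}]$, by Lemmas \ref{L:dom} and \ref{L:mart}. Thus $F_N,\dots,F_1$ satisfy recursion \eqref{g} with $f_j=1/\q_{\A t_j}$, so every $g_k$ is well defined and equals $F_k$.

Finally, by the same two lemmas, $\pi^{t_1}$ can be applied to $F_1$ term by term, and
\[
\pi^{t_1,\dots,t_N}\Big[\bigotimes_{j=1}^N\frac1{\q_{\A t_j}}\Big]=\pi^{t_1}[F_1]
=\sum_{\vv m,\vv n\in\ZZ_{\ge0}^N}W_1\,(\Ca\Cb)^{R_1}=\mathcal{G}_N(\vv t).
\]
This also shows that the positive series \eqref{G} converges. \qed

\begin{remark}
If $t_k=t_{k+1}$, then \eqref{step} reads $\q_{\A t_k}F_k=F_{k+1}$, so consecutive equal arguments can be merged. In particular, $\mathcal{G}_N(t,\dots,t)=\pi^t[\q_{\A t}^{-N}]$, which is the formula from which the phase diagram is derived in \cite{BSW}.
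\end{remark}

\end{document}
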